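\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Ps}{{\mathcal P}}
\newcommand{\lin}{{\mathfrak L}}
\newcommand{\ls}{\hat{\phi}_{ls}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\def\qt#1{\qquad\text{#1}}

\begin{document}

\title{A short proof of the global risk bound in univariate convex regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guntuboyina and Sen showed that, up to logarithmic factors, the least squares
estimator (LSE) of a univariate convex function has risk at most $n^{-4/5}$,
and has parametric risk when the function is close to a piecewise affine
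function with few pieces. We give a short, self-contained proof of their
theorem, with the same logarithmic factors and the same dependence on all
parameters. The proof needs no covering numbers, chaining or peeling. We write
down a random vector that has a small second moment and a small mean, and whose
inner product with every convex function is at least that of the noise. Both
parts of the theorem then follow from the Cauchy--Schwarz inequality. The
argument also covers subgaussian errors and misspecified models.
\end{abstract}

\section{Introduction}

Let $\C$ be the class of real-valued convex functions on $[0,1]$. We wish to
recover an unknown $\phi_0 \in \C$ from the data
\begin{equation}\label{model}
  Y_i = \phi_0(x_i) + \xi_i, \qt{for $i = 1, \dots, n$,}
\end{equation}
where $x_1 < \dots < x_n$ are nonrandom points of $[0,1]$ and the $\xi_i$ are
unobserved errors. A least squares estimator (LSE) $\ls$ is a function that
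minimizes $\sum_i (Y_i - \psi(x_i))^2$ over $\psi \in \C$. Its values at the
design points are unique, and we measure its accuracy by the loss
\[
  \ell^2(\phi, \psi) := \frac1n \sum_{i=1}^n \left(\phi(x_i) - \psi(x_i)\right)^2 .
\]

The estimator goes back to \citet{Hildreth54}. Its consistency is due to
\citet{HP76}, and its behavior at a point was worked out by \citet{Mammen91}
and \citet{GJW01}. The risk under $\ell^2$ was bounded by \citet{GS15}. Their
main result, restated as Theorem~\ref{main} below, has a worst case part of
order $n^{-4/5}$ and an adaptive part for nearly piecewise affine $\phi_0$.
They start from the covering numbers of bounded convex functions
\citep{Dryanov}, extend these to unbounded local balls in $\C$, and apply a
general rate theorem that rests on chaining and peeling
\citep[Theorem 9.1]{vdG00}.

Both parts have since been revisited. \citet{CGS15} made the adaptive bound
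linear in the number of pieces. \citet{Bellec18} sharpened it further and
proved it without entropy, through the statistical dimension of tangent cones.
\citet{Chatterjee16} obtained a worst case bound with no logarithm, in terms of
a different measure of the size of $\phi_0$, by adding a truncation step to the
chaining argument. Every proof of the worst case part that we know of uses
covering numbers of convex functions together with chaining. The purpose of
this paper is to prove the whole theorem by one elementary argument.

As in \citet{GS15}, the design is taken to satisfy
\begin{equation}\label{design}
  c_1 \le n(x_i - x_{i-1}) \le c_2, \qt{for $i = 2, \dots, n$,}
\end{equation}
with $n \ge 2$ and $c_1, c_2 > 0$. Of the error vector
$\xi = (\xi_1, \dots, \xi_n)$ we ask only that, for some $\sigma > 0$,
\begin{equation}\label{subg}
  \E \exp \ip{u}{\xi} \le \exp\left(\sigma^2 \|u\|^2/2\right)
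  \qt{for all $u \in \R^n$,}
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. This holds for independent
$N(0, \sigma^2)$ errors. It passes to subvectors of $\xi$, and it implies
$\E \xi = 0$ and $\E \ip{u}{\xi}^2 \le \sigma^2 \|u\|^2$. Our contributions are
as follows.

\begin{enumerate}
\item In Section~\ref{majorant} we construct an explicit \emph{majorant} of the
  noise: a random vector $w$, typically much shorter than $\xi$, such that
  $\ip{\xi}{f} \le \ip{w}{f}$ for every convex vector $f$. It is a blockwise
  linear fit to $\xi$ plus a random multiple of one fixed vector. Apart from
  second moments, the only probabilistic input is the usual bound for a maximum
  of finitely many subgaussian variables.

\item In Section~\ref{proofs} we use the majorant to prove a single risk bound,
  Theorem~\ref{one}, of which the worst case and adaptive parts are special
  cases. Section~\ref{misspec} shows that the proof is unchanged when the
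  regression function is not convex.
\end{enumerate}

Several ingredients come from earlier work. Projecting the noise on a small
subspace, and bounding its remaining correlations with a dictionary by a
maximum, is the method of \citet{DHL17} for the Lasso. The closest argument to
ours is that of \citet{OvdG21} for trend filtering. They combine such
projections with ``interpolating vectors'', and our Lemmas~\ref{proj}
and~\ref{test} are relatives of their two tools. Finding a majorant amounts to
finding a point of the polar cone near $\xi$, which is a standard way to bound
Gaussian widths \citep{CRPW12}. Treating the affine pieces one at a time, and
refining a partition geometrically toward the endpoints, both appear in
\citet{GS15}. What we add is the way these are assembled when there is no
penalty to absorb the remainder. The majorant has a free resolution parameter,
and the true function enters the risk only through its inner product with the
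\emph{mean} of the majorant.

\section{Risk Bounds for the LSE}\label{results}

We keep the notation of \citet{GS15}. For $\phi \in \C$, the quantity
$\lin(\phi)$ is the minimum of $\ell(\phi, \tau)$ over affine functions $\tau$.
The class $\Ps$ consists of those $\alpha \in \C$ for which $[0,1]$ can be cut
into finitely many closed intervals with $\alpha$ affine on each, and
$k(\alpha)$ is the least number of intervals needed. We also put
\[
  \rho := \frac{c_2}{c_1}, \qquad L := \log(en), \qquad
  \Lambda := \log \frac{en}{2c_1}.
\]
The letter $C$ stands for a positive constant that depends on $\rho$ alone and
may change from line to line. Here is the theorem to be proved.

\begin{thm}[\citealp{GS15}, Theorem 2.1]\label{main}
There is a constant $C$, depending only on $\rho$, with the following property.
If $\phi_0 \in \C$, $R := \max(1, \lin(\phi_0))$ and
$n \ge C \sigma^2 \Lambda^{5/4}/R^2$, then
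\[
  \E\, \ell^2(\ls, \phi_0) \le C \Lambda^{5/4} \min\left[
  \left(\frac{\sigma^2 \sqrt R}{n}\right)^{4/5},\
  \inf_{\alpha \in \Ps} \left(\ell^2(\phi_0, \alpha)
  + \frac{\sigma^2 k^{5/4}(\alpha)}{n}\right)\right].
\]
\end{thm}

We obtain both terms of the minimum from the next result, which carries no
condition on the sample size.

\begin{thm}\label{one}
Let $\phi_0 \in \C$ and $\alpha \in \Ps$, and set
$\Delta := \sigma^2 k(\alpha) L^{5/4}/n$. Then
\begin{equation}\label{one.eq}
  \E\, \ell^2(\ls, \phi_0) \le C \Delta^{4/5}
  \left[\max\left(\Delta, \ell^2(\phi_0, \alpha)\right)\right]^{1/5}.
\end{equation}
\end{thm}

\begin{remark}[The two parts separately]
\citet{GS15} also state each term of the minimum as a result of its own (their
Theorems 2.2 and 2.3). The first of these has the smaller factor $\Lambda$, and
the second holds for every $n$. Both are recovered in Section~\ref{deduce}.
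\end{remark}

\begin{remark}[Later refinements]
We do not recover the improved logarithmic factors of \citet{Bellec18} and
\citet{Chatterjee16}. Bellec's adaptive bound has $k \log(en/k)$ where we have
$k L^{5/4}$. Chatterjee's bound involves the range of $\phi_0$ after its affine
part is removed. This range can be of order $\sqrt n\, \lin(\phi_0)$, so his
bound does not contain the worst case part of Theorem~\ref{main}.
\end{remark}

\begin{remark}[Why approximation is not enough]
One might hope to get the worst case part by inserting a piecewise affine
approximation of $\phi_0$ into Bellec's bound. A rough count, not used below,
shows what is lost. If only $\lin(\phi_0) \le R$ is known, each of about $L$
dyadic scales near the endpoints needs its own pieces. With $m$ pieces per
scale the bound is of order $R^2/m^4 + \sigma^2 m L^2/n$. This leads to the
factor $L^{8/5}$, which is larger than Theorem~\ref{main} allows.
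\end{remark}

The proof runs as follows. The error vector $v$ of the LSE satisfies
$\|v\|^2 \le \ip{\xi}{v}$, but $\xi$ is too long for the Cauchy--Schwarz
inequality to be useful. Against the fitted values, which are convex, $\xi$ may
be replaced by its short majorant $w$. Against the true values this replacement
has a cost. These values are nonrandom, however, so the expected cost involves
only $\E w$, which is smaller still. The next section builds $w$.

\section{A Majorant of the Noise}\label{majorant}

In this section $t_1 < \dots < t_N$ are real numbers with
$1 \le t_{i+1} - t_i \le \rho$, and $\xi$ is a random vector in $\R^N$ that
satisfies~\eqref{subg}. A vector in $\R^N$ is called \emph{convex} (or
\emph{affine}) if it lists the values at $t_1, \dots, t_N$ of a convex (or
affine) function.

\begin{thm}\label{maj}
For every real $m \ge 1$ there is a random vector $w$, a function of $\xi$,
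such that
\begin{equation}\label{dom}
  \ip{w - \xi}{f} \ge 0 \qt{for every convex $f \in \R^N$,}
\end{equation}
and
\begin{equation}\label{mom}
  \E\|w\|^2 \le C\sigma^2 \left(m \log(eN) + \frac{\log^2(eN)}{m^3}\right),
  \qquad
  \|\E w\|^2 \le C \sigma^2\, \frac{\log^2(eN)}{m^3}.
\end{equation}
\end{thm}

For $N \le 2$ take $w = \xi$. Assume from now on that $N \ge 3$, and let
$J := \{2, \dots, N-1\}$. For $j \in J$ define the hinge
$h_j := ((t_i - t_j)_+)_{i \le N}$. By linear interpolation, every convex
vector is an affine vector plus a nonnegative combination of hinges, the
coefficients being the increments of its slope. It is therefore enough to
check~\eqref{dom} on affine vectors and hinges. We measure the distance of
$t \in [t_1, t_N]$ from the endpoints by
\[
  p(t) := \frac{(t - t_1)(t_N - t)}{t_N - t_1}, \qt{so that}\qquad
  \frac{1}{p(t)} = \frac{1}{t - t_1} + \frac{1}{t_N - t}.
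\]

Two deterministic lemmas are needed. The first gives a small subspace that
nearly contains every hinge, with an error proportional to $p(t_j)^{3/2}$. The
second gives a short vector whose inner products with the hinges are exactly
$p(t_j)^{3/2}$.

\begin{lemma}\label{proj}
There is an orthogonal projection $P$ of rank at most $C m \log(eN)$ that fixes
all affine vectors and satisfies
$\|h_j - Ph_j\| \le (2p(t_j)/m)^{3/2}$ for all $j \in J$.
\end{lemma}

\begin{lemma}\label{test}
There is a vector $\gamma \in \R^N$, orthogonal to all affine vectors, such that
$\|\gamma\|^2 \le 64\rho^2 \log(eN)$ and $\ip{\gamma}{h_j} = p(t_j)^{3/2}$ for
all $j \in J$.
\end{lemma}

\subsection{Proof of Theorem~\ref{maj}}

Define
\[
  G_j := \frac{\ip{\xi - P\xi}{h_j}}{p(t_j)^{3/2}}, \qquad
  Z := \max_{j \in J} |G_j|, \qquad
  w := P\xi + Z\gamma .
\]
The vector $w - \xi = Z\gamma - (\xi - P\xi)$ is orthogonal to the affine
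vectors, and $\ip{w - \xi}{h_j} = (Z - G_j)\, p(t_j)^{3/2} \ge 0$. This
proves~\eqref{dom}.

Since $\ip{\xi - P\xi}{h_j} = \ip{\xi}{h_j - Ph_j}$, Lemma~\ref{proj} shows that
each $G_j$ is subgaussian with variance parameter $8\sigma^2/m^3$. The usual
bound for a maximum (Lemma~\ref{max}) gives
$\E Z^2 \le 32 \sigma^2 m^{-3} \log(eN)$. Now~\eqref{mom} follows from
\[
  \E\|w\|^2 \le 2\sigma^2 \operatorname{rank}(P) + 2\|\gamma\|^2\, \E Z^2
  \qquad\text{and}\qquad \E w = (\E Z)\,\gamma. \tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{proj}}

Let $q(t) := (t - t_1)/(t_N - t)$, which is increasing. Split $J$ into blocks of
consecutive indices according to the value of $\lfloor m \log q(t_j) \rfloor$,
and let $\{1\}$ and $\{N\}$ be two more blocks. As
$|\log q(t_j)| \le \log(\rho N)$ on $J$, there are at most
$2m \log(\rho N) + 4$ blocks. Let $P$ project onto the vectors that are affine
on each block. Its rank is at most twice the number of blocks.

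Fix $j \in J$. If $i > j$ lies in the same block, then
\[
  1 + \frac{t_i - t_j}{p(t_j)}
  \le \left(1 + \frac{t_i - t_j}{t_j - t_1}\right)
      \left(1 + \frac{t_i - t_j}{t_N - t_i}\right)
  = \frac{q(t_i)}{q(t_j)} \le e^{1/m} \le 1 + \frac2m ,
\]
so $i - j \le t_i - t_j \le r := 2p(t_j)/m$. Thus, on the block containing $j$,
the hinge $h_j$ has at most $r$ nonzero entries, each at most $r$. On every
other block it is affine. Setting those entries to zero gives a vector in the
range of $P$, and hence $\|h_j - Ph_j\|^2 \le r^3$. \qed

\subsection{Proof of Lemma~\ref{test}}

Let $g := p^{3/2}$ on $[t_1, t_N]$ and $g := 0$ elsewhere. Put $t_0 := t_1 - 1$
and $t_{N+1} := t_N + 1$, and define
\[
  \gamma_i := \frac{g(t_{i+1}) - g(t_i)}{t_{i+1} - t_i}
            - \frac{g(t_i) - g(t_{i-1})}{t_i - t_{i-1}},
  \qt{for $i = 1, \dots, N$.}
\]
Let $\bar g$ interpolate $g$ linearly at $t_1, \dots, t_N$ and vanish outside
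$[t_1, t_N]$. Then
\[
  \bar g(t) = \sum_{i=1}^N \gamma_i (t_i - t)_+ \qt{for all $t \in \R$,}
\]
because both sides are continuous and piecewise affine, vanish for $t \ge t_N$,
and change slope by $\gamma_i$ at $t_i$. Taking $t = t_j$ gives
$\ip{\gamma}{h_j} = p(t_j)^{3/2}$. Taking $t \le t_1$ gives
$\sum_i \gamma_i (t_i - t) = 0$ for all such $t$, so $\gamma$ is orthogonal to
the affine vectors.

It remains to bound $\|\gamma\|$. Write $T := t_N - t_1$. The derivative $g'$ is
continuous on $\R$ and vanishes outside $(t_1, t_N)$. Inside this interval
$(p')^2 = 1 - 4p/T$, $p'' = -2/T$ and $0 < p \le T/4$, so that
\[
  |g''| = \tfrac34\, p^{-1/2}\, |1 - 8p/T| \le p^{-1/2}
  \le (t - t_1)^{-1/2} + (t_N - t)^{-1/2}.
\]
By the mean value theorem, $|\gamma_i| \le \int_{t_{i-1}}^{t_{i+1}} |g''|$. With
$a := \max(t_{i-1}, t_1)$ and $b := t_{i+1}$, we have
\[
  \int_a^b \frac{dt}{\sqrt{t - t_1}}
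  = \frac{2(b - a)}{\sqrt{b - t_1} + \sqrt{a - t_1}} \le \frac{4\rho}{\sqrt i},
\]
and the term $(t_N - t)^{-1/2}$ is symmetric. Therefore
$|\gamma_i| \le 4\rho\,(i^{-1/2} + (N + 1 - i)^{-1/2})$, which yields
$\|\gamma\|^2 \le 64\rho^2 \sum_{i \le N} 1/i \le 64 \rho^2 \log(eN)$. \qed

\section{Proofs of the Risk Bounds}\label{proofs}

\subsection{Proof of Theorem~\ref{one}}

Let $\theta$, $\hat\theta$ and $a$ be the vectors of values of $\phi_0$, $\ls$
and $\alpha$ at the design points. Write $v := \hat\theta - \theta$ and
$k := k(\alpha)$. Since $\hat\theta$ is the projection of $Y = \theta + \xi$ on
a convex set that contains $\theta$, we have
$\ip{Y - \hat\theta}{\theta - \hat\theta} \le 0$, that is,
\begin{equation}\label{basic}
  \|v\|^2 \le \ip{\xi}{v}.
\end{equation}

Split $\{1, \dots, n\}$ into at most $k$ groups of consecutive indices, with $a$
affine on each group. The points $n x_i/c_1$ have spacings in $[1, \rho]$, so
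Theorem~\ref{maj} applies to every group. Use it with $m := u L^{1/4}$, where
$u \ge 1$ will be chosen below, and concatenate the majorants into one vector
$w \in \R^n$. Summing~\eqref{mom} over the groups gives
\begin{equation}\label{mom2}
  \E\|w\|^2 \le C n \Delta\, (u + u^{-3}), \qquad
  \|\E w\|^2 \le C n \Delta\, u^{-3}.
\end{equation}
The vector $\hat\theta - a$ is convex on each group, so
$\ip{w - \xi}{\hat\theta - a} \ge 0$ by~\eqref{dom}. Adding this
to~\eqref{basic}, we get
\[
  \|v\|^2 \le \ip{w}{v} + \ip{w - \xi}{\theta - a}
  \le \tfrac12\|w\|^2 + \tfrac12\|v\|^2 + \ip{w - \xi}{\theta - a}.
\]
As $\theta - a$ is nonrandom and $\E\xi = 0$, it follows that
\[
  \E\|v\|^2 \le \E\|w\|^2 + 2\,\|\E w\|\, \|\theta - a\|.
\]
Dividing by $n$ and using~\eqref{mom2}, we obtain
\[
  \E\, \ell^2(\ls, \phi_0)
  \le C\left(\Delta u + \sqrt\Delta\; \ell(\phi_0, \alpha)\, u^{-3/2}\right).
\]
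Choose $u := [\max(1, \ell^2(\phi_0, \alpha)/\Delta)]^{1/5}$. Then
$\ell(\phi_0, \alpha) \le \sqrt\Delta\, u^{5/2}$, so the right hand side is at
most $2C\Delta u$. This is~\eqref{one.eq}. \qed

\subsection{Proof of Theorem~\ref{main}}\label{deduce}

By Lemma~\ref{logs}, $L \le 6\Lambda$ and $\Lambda > 0.3$. The right hand side
of~\eqref{one.eq} is at most $C(\ell^2(\phi_0, \alpha) + \Delta)$. Hence, for
every $n \ge 2$,
\begin{equation}\label{adaptive}
  \E\, \ell^2(\ls, \phi_0) \le C \Lambda^{5/4} \inf_{\alpha \in \Ps}
  \left(\ell^2(\phi_0, \alpha) + \frac{\sigma^2 k(\alpha)}{n}\right).
\end{equation}
Next take $\alpha$ affine with $\ell(\phi_0, \alpha) = \lin(\phi_0) \le R$. If
$n \ge \sigma^2 (6\Lambda)^{5/4}/R^2$, then
$\Delta = \sigma^2 L^{5/4}/n \le R^2$, and~\eqref{one.eq} gives
\begin{equation}\label{worst}
  \E\, \ell^2(\ls, \phi_0) \le C \Delta^{4/5} R^{2/5}
  \le 6C \Lambda \left(\frac{\sigma^2 \sqrt R}{n}\right)^{4/5}.
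\end{equation}
Since $k(\alpha) \le k^{5/4}(\alpha)$ and $\Lambda \le 2\Lambda^{5/4}$,
inequalities~\eqref{adaptive} and~\eqref{worst} prove the theorem. \qed

\section{Misspecified models}\label{misspec}

Suppose now that $Y_i = f_0(x_i) + \xi_i$, where $f_0$ is an arbitrary function
on $[0,1]$. The target of the LSE is then a convex projection of $f_0$, meaning
a minimizer of $\ell(f_0, \cdot)$ over $\C$. The following result includes
Theorem 6.1 of \citet{GS15}.

\begin{thm}
Theorems~\ref{main} and~\ref{one} hold in this model, with $\phi_0$ any convex
projection of $f_0$.
\end{thm}

\begin{proof}
The model~\eqref{model} was used only to obtain~\eqref{basic}. Let $\mu$ be the
vector of values of $f_0$ at the design points. Now $\theta$ and $\hat\theta$
are the projections of $\mu$ and $\mu + \xi$ on the same convex set, so
$\ip{\mu - \theta}{v} \le 0$ and $\ip{\hat\theta - \mu - \xi}{v} \le 0$. The sum
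of these two inequalities is~\eqref{basic}.
\end{proof}

\appendix
\section{Two auxiliary facts}

The first fact is classical, and the second compares the two logarithms.

\begin{lemma}\label{max}
Let $s > 0$, and suppose that $\E e^{uG_j} \le e^{s^2u^2/2}$ for all $u \in \R$
and $j = 1, \dots, M$. Then $\E \max_j G_j^2 \le 4s^2 \log(eM)$.
\end{lemma}

\begin{proof}
If $U$ is standard normal and independent of $G_j$, then
\[
  \E e^{G_j^2/(4s^2)} = \E e^{UG_j/(\sqrt2 s)} \le \E e^{U^2/4} = \sqrt2 .
\]
Jensen's inequality now gives
$\exp(\E \max_j G_j^2/(4s^2)) \le \sum_j \E e^{G_j^2/(4s^2)} \le \sqrt2\, M$.
\end{proof}

\begin{lemma}\label{logs}
Under~\eqref{design}, $\Lambda > 0.3$ and $L \le 6\Lambda$.
\end{lemma}

\begin{proof}
We have $(n-1)c_1/n \le x_n - x_1 \le 1$, so $n/c_1 \ge n - 1 \ge \max(1, n/2)$.
Thus $\Lambda \ge \log(e/2) > 0.3$ and $L \le \Lambda + \log 4 \le 6\Lambda$.
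\end{proof}

\end{document}
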